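\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Topological weak Pinsker models]{Topological weak Pinsker models and zero extender entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every free ergodic $\Z^d$-action of finite entropy is isomorphic to the unique measure of maximal entropy of a shift space with zero extender entropy. This follows from a topological form of the weak Pinsker theorem: a single such model can be chosen which, for every $\varepsilon>0$, is conjugate to the product of a mixing shift of finite type and a shift space of entropy less than $\varepsilon$. We also determine all extender entropies of models of a given action, and show that no fixed subexponential bound on the number of extender sets suffices for all actions.
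\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Two patterns in a shift space have the same extender set when either may be replaced by the other in any point. A one-dimensional shift space is sofic exactly when it has finitely many extender sets \cite{OP}, and a $\Z^d$ shift of finite type has only $e^{O(n^{d-1})}$ extender sets of patterns on a cube of side $n$ \cite{KM}. French and Pavlov \cite{FP} introduced the exponential growth rate of this count, the extender entropy, and showed that it is a conjugacy invariant. Callard, Paviet Salomon, and Vanier \cite{CPV} carried it over to $\Z^d$ and characterized its values on sofic and effective shifts.

It is natural to ask how much of the ergodic theory of sofic shifts survives when this invariant vanishes. For the constraint entropy of Buzzi, with which extender entropy is compared in \cite{FP}, a great deal survives. If it is smaller than the topological entropy, then there are finitely many ergodic measures of maximal entropy, each Bernoulli up to a period \cite{buzzi}. Buzzi also showed that finiteness can fail under the assumption of zero follower entropy. This leaves open which measures of maximal entropy can occur. The obvious shift spaces with zero extender entropy, products of sofic shifts with shifts of zero entropy, only yield products of Bernoulli systems with systems of zero entropy.

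We show that there is no restriction at all. \emph{Every free ergodic $\Z^d$-action of finite entropy is isomorphic to the unique measure of maximal entropy, of full support, on a shift space with zero extender entropy} (Theorem~\ref{zero}). For $d=1$ the follower and predecessor entropies then vanish as well.

The reason is a topological version of the weak Pinsker theorem. Answering a question of Thouvenot \cite{thouvenot}, Austin \cite{austin} proved that every free ergodic action is measurably the product of a Bernoulli action and an action of arbitrarily small entropy. Our main result makes infinitely many such splittings continuous in one symbolic model. \emph{The model $X$ can be chosen so that, for every $\varepsilon>0$, it is topologically conjugate to $S\times W$, with $S$ a mixing shift of finite type and $h(W)<\varepsilon$} (Corollary~\ref{twp}). The successive direct factors can even be prescribed in advance (Theorem~\ref{main}). These results are new already for $d=1$.

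For a single $\varepsilon$, such a model comes at once from Austin's theorem and the Jewett--Krieger theorem, with $W$ strictly ergodic. However, its extender entropy is exactly $h(W)$, and by Ornstein's examples \cite{ornstein} one cannot in general take $h(W)=0$. We instead embed each splitting topologically in a slight enlargement of the previous one, and intersect the images. Austin's theorem is an input to this construction, and we do not give a new proof of it. Its iteration gives what Benzoni \cite{benzoni} calls a weak Pinsker filtration. The embeddings use markers and spare capacity in the manner of Krieger \cite{krieger72, krieger82}, and Voronoi cells in the manner of Lightwood \cite{lightwood}.

We give two further applications. First, every number in $[0,h]$ is the extender entropy of a model of any given ergodic action of entropy $h>0$ (Theorem~\ref{range}). Thus the realization theorem of \cite{FP} remains true when the measure of maximal entropy is prescribed too. Second, subexponential growth in Theorem~\ref{zero} cannot be improved to any fixed rate (Theorem~\ref{norate}).

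\section{Definitions and preliminaries}
\label{defns}

Fix $d\geq 1$. We write $\Lambda_n=\{0,\dots,n-1\}^d$ and $B_r=\{p\in\Z^d : |p|<r\}$, using the Euclidean norm. For $F\subset\Z^d$ and $r\ge1$, put $F^{[r]}=\{p : p+B_r\subset F\}$. Logarithms are natural. We use $H$ for Shannon entropy, $I$ for mutual information, and $H_2$ for the function $-t\log t-(1-t)\log(1-t)$.

\begin{definition}
A \textbf{shift space} is a nonempty closed set $X\subset A^{\Z^d}$, with $A$ finite, which is invariant under the shifts $(\sigma^px)(q)=x(p+q)$. For finite $F$, its set of \textbf{patterns} on $F$ is $L_F(X)=\{x|_F : x\in X\}$; we identify patterns with their translates when convenient. Its \textbf{topological entropy} is $h(X)=\lim n^{-d}\log|L_{\Lambda_n}(X)|$. It is \textbf{free} if no point is fixed by a nonzero shift, and \textbf{strictly ergodic} if it is minimal and has only one invariant probability measure.
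\end{definition}

An \textbf{embedding} is an injective sliding block code, and a \textbf{conjugacy} is a surjective embedding. We abbreviate ``shift of finite type'' to SFT and ``measure of maximal entropy'' to MME.

\begin{definition}
The \textbf{extender set} of $w\in L_{\Lambda_n}(X)$ is
\[
E_X(w)=\{x|_{\Z^d\setminus\Lambda_n} : x\in X,\ x|_{\Lambda_n}=w\},
\]
and $E_X(n)$ is the collection of these sets. The \textbf{extender entropy} of $X$ is
\[
h_E(X)=\lim_{n\to\infty} n^{-d}\log|E_X(n)|.
\]
\end{definition}

\begin{theorem}[\cite{FP} for $d=1$, \cite{CPV} in general]\label{invariance}
This limit exists and is a conjugacy invariant.
\end{theorem}

Directly from the definition, $h_E(X)\le h(X)$ and $h_E(X\times Y)=h_E(X)+h_E(Y)$. An SFT has $h_E=0$, since the extender set of a pattern is determined by its symbols near the boundary. When $d=1$, the follower and predecessor entropies of \cite{FP} are at most $h_E$.

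\begin{definition}
A \textbf{system} is a measure-preserving $\Z^d$-action on a standard probability space. It is \textbf{free} if almost every point has trivial stabilizer, and \textbf{Bernoulli} if it is isomorphic to an i.i.d.\ process.
\end{definition}

An ergodic system of positive entropy is free, because its stabilizer is almost surely constant and a nontrivial one forces zero entropy.

\begin{definition}
A \textbf{maximal model} of a system $\cZ$ is a shift space with a unique MME, this measure having full support and being isomorphic to $\cZ$. A \textbf{Bernoulli model} is a maximal model of a Bernoulli system of positive entropy.
\end{definition}

Besides standard entropy theory, we use the following three theorems.

\begin{theorem}[\cite{austin}]\label{wp}
For every $\varepsilon>0$, a free ergodic system is isomorphic to the product of a Bernoulli system and a system of entropy less than $\varepsilon$.
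\end{theorem}

\begin{theorem}[Ornstein; see \cite{OW} for $\Z^d$]\label{iso}
Bernoulli systems of equal entropy are isomorphic.
\end{theorem}

\begin{theorem}[\cite{krieger72, rosenthal}; see also {\cite[Lemma 2.17]{DWWZ}}]\label{JK}
A free ergodic system of finite entropy is isomorphic to a strictly ergodic shift space with its invariant measure.
\end{theorem}

The shift space in Theorem~\ref{JK} is free, since all points of a minimal $\Z^d$-action have the same stabilizer.

\begin{corollary}\label{split}
Let $\cZ$ be ergodic and $\mathcal B$ Bernoulli, with $0<h(\mathcal B)<h(\cZ)<\infty$. Then $\cZ\cong\mathcal B\times\cZ'$ for an ergodic system $\cZ'$.
\end{corollary}

\begin{proof}
Theorem~\ref{wp} gives a Bernoulli direct factor of entropy greater than $h(\mathcal B)$. By Theorem~\ref{iso}, it has $\mathcal B$ as a direct factor.
\end{proof}

\begin{lemma}\label{product}
If $S$ is a Bernoulli model with MME $m$ and $W$ is a shift space, then the MMEs of $S\times W$ are the measures $m\times\rho$ with $\rho$ an MME of $W$.
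\end{lemma}

\begin{proof}
These products are clearly MMEs. Conversely, by subadditivity of entropy, the marginals of an MME $\lambda$ are $m$ and an MME $\rho$ of $W$. Let $b$ be a finite-valued i.i.d.\ process generating $(S,m)$, let $w$ be the $W$-coordinate, and order $\Z^d$ lexicographically. Pinsker's formula gives
\[
H\big(b(0)\mid (b(p))_{p<0},\,w\big)=h(\lambda)-h(\rho)=h(m)=H(b(0)).
\]
So each $b(p)$ is independent of the $\sigma$-algebra generated by $w$ and the earlier symbols of $b$. It follows that $b$ is independent of $w$.
\end{proof}

\begin{example}\label{rows}
A one-dimensional mixing SFT $\Sigma$ of positive entropy is a Bernoulli model \cite{parry, FO}. Let $S$ be the set of $\Z^d$-configurations whose rows in the first coordinate direction all lie in $\Sigma$. This is a mixing SFT of entropy $h(\Sigma)$. An MME of $S$ induces on the $n^{d-1}$ rows through $\Lambda_n$ a measure of entropy at least $n^{d-1}h(\Sigma)$. By Lemma~\ref{product}, the rows are therefore independent, each distributed by the MME of $\Sigma$. Hence $S$ is a Bernoulli model.

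The edge shift of two cycles of lengths $n$ and $n+1$ sharing one vertex is mixing, with entropy in $(0,n^{-1}\log 2]$. Taking Cartesian powers, we see that the entropies of the shifts $S$ are dense in $(0,\infty)$.
\end{example}

Finally, we need a way to cut $\Z^d$ into large pieces.

\begin{definition}
A set $M\subset\Z^d$ is \textbf{$N$-separated} if its distinct points are at distance at least $N$. It is an \textbf{$N$-net} if in addition $M+B_N=\Z^d$. Assign each site to the nearest point of the net, taking the lexicographically least in case of a tie. The sites assigned to $c\in M$ form the \textbf{cell} of $c$. A set $C$ is an \textbf{$N$-shape} if $c+C$ is the cell of $c$ in some $N$-net.
\end{definition}

Every $N$-shape satisfies $B_{N/2}\subset C\subset B_N$, and the cell of $c$ is determined by $M\cap(c+B_{2N})$. Moreover, $C$ is contained in a convex Voronoi polytope of diameter $O(N)$ and contains all the lattice points of its interior. Every site of $C\setminus C^{[r]}$ is within $r$ of the boundary of that polytope, so $|C\setminus C^{[r]}|=O(N^{d-1})$ for fixed $r$. Since entropy can be computed along any F\o lner sequence, for fixed $r$ and any shift space $W$ we get
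\begin{equation}\label{folner}
|C\setminus C^{[r]}|=o(|C|),\qquad \log|L_{C^{[r]}}(W)|=(h(W)+o(1))|C|
\end{equation}
as $N\to\infty$, uniformly over $N$-shapes $C$. This includes the case $C^{[1]}=C$.

\begin{definition}
Suppose $M_0$ is $N$-separated, and $\Z^d$ is colored by $1,\dots,q$ so that each color class is $N$-separated. Starting with $M_0$, for $i=1,\dots,q$ in turn add all sites of color $i$ which are at distance at least $N$ from the current set. The result is an $N$-net, called the \textbf{greedy completion} of $M_0$. It is a sliding block function of $M_0$ and the coloring.
\end{definition}

\begin{lemma}\label{average}
Let $(\Omega,P,T)$ be a system, and let $M(\omega)$ be an $N$-net depending measurably on $\omega$, with $M(T^p\omega)=M(\omega)-p$. For any event $D$, the probability $P(D)$ is the expected proportion of sites $p$ in the cell containing $0$ for which $T^p\omega\in D$.
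\end{lemma}

\begin{proof}
Let $\tau(p,q)$ be $1_D(T^q\omega)$ divided by the size of the cell containing $q$ if $p$ lies in that cell, and $0$ otherwise. By invariance, $\sum_q\tau(0,q)$ and $\sum_p\tau(p,0)$ have the same expectation. The first sum is the stated proportion and the second is $1_D$.
\end{proof}

\section{The construction of topological weak Pinsker models}
\label{construction}

We begin by enlarging a shift space $Y$, at small cost in entropy, so that its patterns can be glued together and a little extra information can be stored.

\begin{definition}
For a shift space $Y$ and $N\geq1$, let $V(Y,N)$ be the shift space of triples $(a,y,t)$ such that
\begin{itemize}
\item $a$ is the indicator function of an $N$-net;
\item the restriction of $y$ to each cell of this net is a pattern of $Y$;
\item $t\in\{0,1,*\}^{\Z^d}$, and $\{p : t(p)\neq0\}$ is $N$-separated.
\end{itemize}
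A \textbf{standard embedding} of $Y$ in $V(Y,N)$ is an embedding of the form $\iota(y)=(1_{M(y)},y,0)$.
\end{definition}

\begin{lemma}\label{frame}
For every $Y$, $\limsup_{N\to\infty}h(V(Y,N))\le h(Y)$. If $Y$ is free, then a standard embedding exists for every $N$.
\end{lemma}

\begin{proof}
A cube of side $q=\lfloor N/\sqrt d\rfloor$ contains at most one point of an $N$-separated set. So the first and third layers each have entropy at most $q^{-d}\log(1+2q^d)$, which tends to $0$. The first layer on $\Lambda_n+B_{3N}$ determines the cells meeting $\Lambda_n$, and these are disjoint subsets of $\Lambda_n+B_{2N}$. Applying \eqref{folner} to each of them bounds the number of choices for the second layer, and proves the first claim.

If $Y$ is free, compactness gives an $r$ such that $y|_{B_r}\neq(\sigma^py)|_{B_r}$ whenever $y\in Y$ and $0<|p|<N$. Color each site $p$ by $(\sigma^py)|_{B_r}$, and let $M(y)$ be the greedy completion of the empty set.
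\end{proof}

The next theorem replaces one measurable splitting by a nearby topological one. The new map is defined on all of $S\times V(Y,N)$, which is what will allow us to apply the theorem again inside $V(Y,N)$.

\begin{theorem}\label{step}
Let $Y'$ and $Y$ be free strictly ergodic shift spaces, and let $\nu$ be the invariant measure of $Y$. Let $Y^*\subset U=V(Y',K)$ be the image of a standard embedding of $Y'$, with invariant measure $\nu^*$. Suppose that $S$ is a Bernoulli model with MME $m$, and that
\[
\Theta:(S\times Y,m\times\nu)\to(Y^*,\nu^*)
\]
is an isomorphism of systems. Let $\eta>0$, and let $\mathcal O$ be a weak$^*$ open neighborhood of $\nu^*$ among the invariant probability measures on $U$. Then for all large $N$ and any standard embedding $\iota:Y\to V(Y,N)$, there is an embedding $\psi:S\times V(Y,N)\to U$ such that
\begin{enumerate}
\item[(a)] $(m\times\nu)\{(s,y) : \psi(s,\iota y)(0)\neq\Theta(s,y)(0)\}<\eta$;
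\item[(b)] every invariant probability measure on the image of $\psi$ belongs to $\mathcal O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=h(Y^*)$. Since $\Theta$ is an isomorphism, $h=h(S)+h(Y)$. Let $A$ be the alphabet of $S\times Y$, and $A_U$ that of $U$. We first fix some constants.

There are $R$ and $\theta_0>0$ such that $\mathcal O$ contains every invariant probability measure $\rho$ on $U$ with
\begin{equation}\label{nbhd}
\rho\{x : x|_{B_R}\notin L_{B_R}(Y^*)\}<\theta_0.
\end{equation}
Otherwise a limit of measures outside $\mathcal O$ would be supported on $Y^*$, and so equal $\nu^*$. Choose $\theta>0$ with $6\theta<\eta$ and $2|B_R|\theta<\theta_0$. Choose an integer $J\geq K$ with $J^{-d}<\theta$, and put $\kappa=J^{-d}/2$. Then choose $0<\delta<\min(\theta,1/4)$ with
\begin{equation}\label{delta}
H_2(2\delta)+2\delta\log|A|<\kappa/2.
\end{equation}
As $\Theta$ and $\Theta^{-1}$ are measurable, there are $r$ and local rules $\varphi:A^{B_r}\to A_U$ and $g:A_U^{B_r}\to A$ for which each of the events
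\begin{equation}\label{errors}
\varphi(s,y)(0)\neq\Theta(s,y)(0),\qquad g(\Theta(s,y))(0)\neq(s(0),y(0))
\end{equation}
has $(m\times\nu)$-measure less than $\theta\delta$. Applied to a pattern on $F$, either rule gives a pattern on $F^{[r]}$. From now on $N$ is large, and all estimates are uniform over $N$-shapes $C$.

For such a shape, define
\[
C^\circ=C^{[2K]},\qquad \Gamma_C=(C^{[J]}\cap J\Z^d)\setminus\{0\},\qquad \Delta_C=(C\setminus C^\circ)\cup\Gamma_C\cup\{0\}.
\]
By \eqref{folner}, $|\Gamma_C|=(J^{-d}+o(1))|C|$, and therefore
\begin{equation}\label{room}
2^{|\Gamma_C|}\geq e^{\kappa|C|},\qquad |\Delta_C|\le\theta|C|.
\end{equation}
Let $\mathcal P_C$ be the set of triples $w=(s,y,t)$ with $(s,y)\in L_C(S\times Y)$ and with $t\in\{0,1,*\}^C$ of $N$-separated support. Such a support has size bounded in terms of $d$, so there are $e^{o(|C|)}$ choices of $t$. Our set of codewords is
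\[
\mathcal Q_C=L_{C^\circ}(Y^*)\times\{0,1\}^{\Gamma_C}.
\]
Say that $u\in L_C(Y^*)$ is a \emph{match} for $w=(s,y,t)$ if, on $C^{[r]}$, the patterns $\varphi(s,y)$ and $u$ differ in at most $\delta|C|$ sites, and the same is true of $g(u)$ and $(s,y)$.

\medskip\noindent
\textbf{Fact 1:} We can assign to each $w\in\mathcal P_C$ patterns $u_w\in L_C(Y^*)$ and $b_w\in\{0,1\}^{\Gamma_C}$ so that $w\mapsto(u_w|_{C^\circ},b_w)$ is injective, and $u_w$ is a match for $w$ whenever $w$ has one.
\medskip

Choose a match $u_w$ for each $w$ that has one. The restriction $u_w|_{C^\circ}$ determines $g(u_w)$ on $C^{[2K+r]}$. By \eqref{folner}, it therefore confines $(s,y)$ to a Hamming ball of radius $2\delta|C|$ in $A^C$. By \eqref{delta} and \eqref{room}, the number of these $w$ sharing a value of $u_w|_{C^\circ}$ is at most
\[
e^{(\kappa/2+o(1))|C|}\le2^{|\Gamma_C|}.
\]
So we can give them distinct patterns $b_w$. Next,
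\[
|\mathcal P_C|=e^{(h+o(1))|C|}\le e^{(h+\kappa-o(1))|C|}\le|\mathcal Q_C|,
\]
so the remaining $w$ can be given distinct unused codewords. For each of them, let $u_w$ be an extension to $L_C(Y^*)$ of the first component of its codeword, and let $b_w$ be the second component. This proves Fact 1.

\medskip
We now define $\psi$. Take a point of $S\times V(Y,N)$, with net $M$. On each cell $c+C$, read the element $w\in\mathcal P_C$ which appears there, and write $u_w$. This gives a configuration $(a',y',0)$, which may violate the rules of $U$ near the boundaries of cells. We form the three layers of the output as follows.
\begin{itemize}
\item Let $M_0$ be the set of sites with $a'=1$ in the sets $c+C^{[K]}$. It is $K$-separated. Color each $p\in c+C$ by $p-c\in B_N$; sites of equal color are at least $N\geq K$ apart. Let $M'$ be the greedy completion of $M_0$ to a $K$-net. The first layer is $1_{M'}$.
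\item On a cell of $M'$ contained in a single cell of $M$, the second layer is $y'$, which is a pattern of $Y'$ there. On any other cell of $M'$, it is a fixed pattern of $Y'$ depending only on the shape of that cell.
\item The third layer is $*$ at each $c\in M$, is $b_w$ on $c+\Gamma_C$, and is $0$ elsewhere. Its support is $J$-separated, hence $K$-separated.
\end{itemize}
All of these rules are local and commute with translations, so $\psi$ is a sliding block code into $U$.

\medskip\noindent
\textbf{Fact 2:} On $c+C^\circ$, the first two layers of the output agree with $u_w$. In particular, the output agrees with $u_w$ on $c+(C\setminus\Delta_C)$.
\medskip

Let $p\in c+C^\circ$, so that $p+B_K\subset c+C^{[K]}$. The first layer of $u_w$ is part of a $K$-net, so $M_0$ meets $p+B_K$. Hence the completion does not add $p$, and $p\in M'$ exactly when $a'(p)=1$. The cell of $M'$ containing $p$ lies in $p+B_{2K}\subset c+C$, so the second layer at $p$ is $y'(p)$. This proves Fact 2.

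\medskip
The symbols $*$ in the output determine $M$. By Fact 2, the output then determines $(u_w|_{C^\circ},b_w)$ for each cell, and by Fact 1 it determines $w$. Thus $\psi$ is an embedding.

To prove (a), apply $\psi$ to $(s,\iota y)$, with $(s,y)$ distributed by $m\times\nu$. Call a cell \emph{good} if the restriction of $\Theta(s,y)$ to it is a match for the element $w$ read there. This holds if each of the errors \eqref{errors} occurs on a proportion at most $\delta$ of its sites. By Lemma~\ref{average} and Markov's inequality, the cell containing $0$ is good with probability at least $1-2\theta$. On a good cell, $u_w$ and $\Theta(s,y)$ are both matches for $w$. By Fact 2, the output then differs from $\Theta(s,y)$ in at most
\[
2\delta|C|+|C\setminus C^{[r]}|+|\Delta_C|\le4\theta|C|
\]
sites of that cell. Another use of Lemma~\ref{average} bounds the probability in (a) by $6\theta<\eta$.

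To prove (b), let $x$ be any point in the image of $\psi$, and let $c+C$ be a cell of the net marked by its symbols $*$. If $p\in C^{[R]}$ and $p+B_R$ misses $\Delta_C$, then Fact 2 shows that $x$ has a pattern of $Y^*$ on $c+p+B_R$. The other sites form a proportion at most $|B_R|\theta+o(1)<\theta_0$ of $C$. By Lemma~\ref{average}, every invariant probability measure on the image satisfies \eqref{nbhd}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\cZ$ be an ergodic system with entropy $0<h<\infty$, and let $S_1,S_2,\dots$ be Bernoulli models with $\sum_j h(S_j)=h$. Then $\cZ$ has a maximal model $X$ which, for every $k$, is conjugate to
\[
S_1\times\dots\times S_k\times W_k
\]
for a shift space $W_k$ of entropy $\sum_{j>k}h(S_j)$.
\end{theorem}

\begin{proof}
Let $m_j$ be the MME of $S_j$, and write $S_{\le k}=S_1\times\dots\times S_k$ and $m_{\le k}=m_1\times\dots\times m_k$. Repeated use of Corollary~\ref{split} and Theorem~\ref{JK} gives free strictly ergodic shift spaces $(Y_k,\nu_k)$, with $(Y_0,\nu_0)\cong\cZ$, and isomorphisms
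\[
\Theta_{k+1}:(S_{k+1}\times Y_{k+1},m_{k+1}\times\nu_{k+1})\to(Y_k,\nu_k).
\]
Here $h(Y_k)=\sum_{j>k}h(S_j)>0$. For almost every $z\in Y_0$, define $s_k(z)$ and $y_k(z)$ by $y_0(z)=z$ and $(s_{k+1}(z),y_{k+1}(z))=\Theta_{k+1}^{-1}(y_k(z))$.

We will choose spaces $V_k=V(Y_k,N_k)$, standard embeddings $\iota_k:Y_k\to V_k$, and embeddings $\psi_{k+1}:S_{k+1}\times V_{k+1}\to V_k$, starting with $N_0=1$. They determine embeddings $\Psi_k:S_{\le k}\times V_k\to V_0$, where $\Psi_0$ is the identity and
\[
\Psi_{k+1}(s_1,\dots,s_{k+1},v)=\Psi_k(s_1,\dots,s_k,\psi_{k+1}(s_{k+1},v)).
\]
The images $X_k$ of the maps $\Psi_k$ form a decreasing sequence of shift spaces. The map
\[
f_k(z)=\Psi_k(s_1(z),\dots,s_k(z),\iota_ky_k(z))
\]
is an isomorphism from $(Y_0,\nu_0)$ to $(X_k,\lambda_k)$, where $\lambda_k=\Psi_k(m_{\le k}\times\iota_k\nu_k)$.

Suppose the choices through stage $k$ have been made. Since $f_k$ is an isomorphism, there is an $r_k$ such that some function of $f_k(z)|_{B_{r_k}}$ equals $z(0)$ with probability greater than $1-2^{-k}$. Choose $\varepsilon_k>0$ with $\varepsilon_k|B_{r_k}|<2^{-k}$, and with $\varepsilon_k\le\varepsilon_{k-1}/2$ if $k\geq1$. Using a fixed metric for the weak$^*$ topology, let $\mathcal O_k$ be the set of invariant probability measures $\rho$ on $V_k$ for which $\Psi_k(m_{\le k}\times\rho)$ is at distance less than $2^{-k}$ from $\lambda_k$. This is an open neighborhood of $\iota_k\nu_k$.

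Apply Theorem~\ref{step} with $U=V_k$, $\Theta=\iota_k\Theta_{k+1}$, and $\mathcal O=\mathcal O_k$, to obtain $N_{k+1}$, $\iota_{k+1}$, and $\psi_{k+1}$. Since $\Psi_k$ is a fixed sliding block code, we may take $\eta$ so small that
\begin{equation}\label{cauchy}
\nu_0\{z : f_{k+1}(z)(0)\neq f_k(z)(0)\}<\varepsilon_k.
\end{equation}
By Lemma~\ref{frame}, we may also take $N_{k+1}$ so large that $h(V_{k+1})<h(Y_{k+1})+2^{-k}$. Then
\begin{equation}\label{entropy}
h(X_{k+1})<h+2^{-k}.
\end{equation}
This completes the induction.

Put $X'=\bigcap_kX_k$. For $j>k$, the set $\Psi_k^{-1}(X_j)$ is the product of $S_{\le k}$ with a shift space contained in the image of $\psi_{k+1}$. Intersecting over $j$, we find a shift space $W_k'$ with
\begin{equation}\label{factorization}
X'=\Psi_k(S_{\le k}\times W_k'),\qquad W_k'\subset\psi_{k+1}(S_{k+1}\times V_{k+1}).
\end{equation}

We next find a copy of $\cZ$ in $X'$. By \eqref{cauchy} and the Borel--Cantelli lemma, $f_k$ converges almost everywhere to a shift-commuting map $f$. It takes values in $X'$ because each $X_k$ is closed, and the measures $\lambda_k$ converge to $\lambda=f\nu_0$. The probability that $f(z)$ and $f_k(z)$ differ somewhere in $B_{r_k}$ is at most $2\varepsilon_k|B_{r_k}|$. So some function of $f(z)|_{B_{r_k}}$ equals $z(0)$ with probability greater than $1-3\cdot2^{-k}$. As $k$ is arbitrary, $z(0)$ is almost surely a measurable function of $f(z)$, and by equivariance so is $z$. Hence $(X',\lambda)\cong\cZ$. By \eqref{entropy}, $h(X')\le h=h(\lambda)$, so $\lambda$ is an MME of $X'$.

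Now let $\lambda'$ be any MME of $X'$. By \eqref{factorization} and Lemma~\ref{product}, for each $k$ we have $\lambda'=\Psi_k(m_{\le k}\times\rho_k)$ with $\rho_k$ supported on $W_k'$. By Theorem~\ref{step}(b), $\rho_k\in\mathcal O_k$. Thus $\lambda'$ is within $2^{-k}$ of $\lambda_k$ for every $k$, and $\lambda'=\lambda$.

Finally, let $X$ be the support of $\lambda$. It is a maximal model of $\cZ$. Since $m_{\le k}$ has full support, $X=\Psi_k(S_{\le k}\times W_k)$, where $W_k$ is the support of $\rho_k$. The value of $h(W_k)$ follows from additivity of entropy.
\end{proof}

\begin{corollary}\label{twp}
Every free ergodic system of finite entropy has a maximal model which, for every $\varepsilon>0$, is conjugate to the product of a mixing SFT and a shift space of entropy less than $\varepsilon$.
\end{corollary}

\begin{proof}
If the entropy $h$ is zero, use Theorem~\ref{JK} and the one-point SFT. Otherwise, choose $S_1,S_2,\dots$ from Example~\ref{rows} so that $h(S_k)$ is less than $h-\sum_{j<k}h(S_j)$ but more than half of it. Their entropies sum to $h$, and Theorem~\ref{main} applies.
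\end{proof}

\begin{remark}
The second factor cannot in general have entropy zero. For $d=1$, Lemma~\ref{product} would then make the system a product of a Bernoulli system and a system of zero entropy. This fails for every K-system which is not Bernoulli, and such systems exist \cite{ornstein}.
\end{remark}

\section{Applications}
\label{apps}

We first settle which systems occur when the extender entropy vanishes.

\begin{theorem}\label{zero}
Every free ergodic system of finite entropy has a maximal model $X$ with $h_E(X)=0$. When $d=1$, the follower and predecessor entropies of $X$ are also zero.
\end{theorem}

\begin{proof}
Take $X$ from Corollary~\ref{twp}. Given $\varepsilon>0$, it is conjugate to $S\times W$ with $S$ an SFT and $h(W)<\varepsilon$. By Theorem~\ref{invariance}, $h_E(X)=h_E(S)+h_E(W)\le h(W)<\varepsilon$.
\end{proof}

The remaining results rest on exchanging patterns with equal extender sets. Such exchanges were used to study MMEs by Garc\'ia-Ramos and Pavlov \cite{GP}.

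\begin{lemma}\label{exchange}
Let $X$ be a shift space and $n\geq1$.
\begin{enumerate}
\item[(a)] $X$ contains a shift space of entropy at most $n^{-d}\log|E_X(n)|$.
\item[(b)] Under any invariant probability measure on $X$,
\[
H(x|_{\Lambda_n})\le n^dh(X)+\log|E_X(n)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\Z^d$ by the translates of $\Lambda_n$ under $n\Z^d$. A point stays in $X$ if the pattern on one tile is replaced by a pattern with the same extender set. By iterating and passing to a limit, we may do this on any set of tiles.

For (a), choose one pattern for each extender set. The points of $X$ which use only these patterns, on some translate of the tiling, form a nonempty shift space with the required entropy.

For (b), let $k(w)$ be the number of patterns with the same extender set as $w$. For $x\in X$, the product of $k(x|_Q)$ over the $j^d$ tiles $Q\subset\Lambda_{jn}$ is at most $|L_{\Lambda_{jn}}(X)|$. Integrating the logarithm and letting $j\to\infty$ shows that $\log k(x|_{\Lambda_n})$ has mean at most $n^dh(X)$. This mean bounds the conditional entropy of $x|_{\Lambda_n}$ given its extender set, and (b) follows.
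\end{proof}

\begin{remark}\label{minimal}
By (a) and the variational principle, $h_E(X)=h(X)$ whenever $X$ is minimal or uniquely ergodic. (Minimal shifts are also treated in \cite{CPV}.) So in positive entropy, neither property can be added to Theorem~\ref{zero}.
\end{remark}

\begin{theorem}\label{range}
If $\cZ$ is ergodic with entropy $0<h<\infty$, then the extender entropies of its maximal models are exactly the numbers in $[0,h]$.
\end{theorem}

\begin{proof}
No other value is possible. The value $0$ comes from Theorem~\ref{zero}, and the value $h$ from Theorem~\ref{JK} and Remark~\ref{minimal}. For $0<t<h$, Corollary~\ref{split} gives $\cZ\cong\mathcal B\times\cZ'$, with $\mathcal B$ Bernoulli and $h(\cZ')=t$. Let $S$ be a maximal model of $\mathcal B$ with $h_E(S)=0$, and let $Y$ be a strictly ergodic shift space modeling $\cZ'$. By Lemma~\ref{product}, $S\times Y$ is a maximal model of $\cZ$. By Remark~\ref{minimal}, its extender entropy is $h(Y)=t$.
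\end{proof}

Lastly, we show that the growth rate in Theorem~\ref{zero} is the best possible in general. The obstruction is in the spirit of the slow entropy of Katok and Thouvenot \cite{KT}, and the example is a version of Keane's generalized Morse sequences \cite{keane}.

\begin{theorem}\label{norate}
Let $a_n=o(n^d)$ and $0<h<\infty$. There is an ergodic system $\cZ$ of entropy $h$ such that every shift space $X$ with an MME isomorphic to $\cZ$ satisfies $\log|E_X(n)|\geq a_n$ for infinitely many $n$.
\end{theorem}

\begin{proof}
We define binary patterns $u_j$ on cubes $\Lambda_{\ell_j}$, starting with $\ell_0=1$ and $u_0=0$. Write $\overline{u_j}$ for the result of interchanging $0$ and $1$ in $u_j$. Given $u_j$, choose $b_j\geq2$ so large that $n_j=b_j\ell_j$ satisfies
\begin{equation}\label{choice}
a_{3n_j}+d\log n_j\le\tfrac12b_j^d\log2.
\end{equation}
For a binary pattern $\beta$ on $\Lambda_{b_j}$, let $u_j^\beta$ be the pattern on $\Lambda_{n_j}$ obtained by substituting $u_j$ for $0$ and $\overline{u_j}$ for $1$. Let $u_{j+1}$ be a cubical array of the patterns $u_j^\beta$ in which all $\beta$ occur equally often. Then $\overline{u_{j+1}}$ is also such an array.

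Let $\Omega$ consist of all $\omega=(\xi,G_0,G_1,\dots)$ such that $\xi\in\{0,1\}^{\Z^d}$, the sets $G_j$ are nested cosets of the groups $\ell_j\Z^d$, and $\xi$ shows $u_j$ or $\overline{u_j}$ on $c+\Lambda_{\ell_j}$ for all $j$ and $c\in G_j$. This is a nonempty compact space on which $\Z^d$ acts by translation. Its entropy is at most $\ell_j^{-d}\log2$ for every $j$, and so is zero. Equip it with an ergodic measure, and let $\cZ$ be its product with a Bernoulli system of entropy $h$. This product is ergodic because Bernoulli systems are mixing.

Suppose that $X$ has an MME isomorphic to $\cZ$, and regard $\omega$ as a function of $x\in X$. The entropy of this measure relative to $\Omega$ is $h=h(X)$, so $H(x|_{\Lambda_n}\mid\omega)\geq n^dh$ by subadditivity. By Lemma~\ref{exchange}(b),
\begin{equation}\label{information}
I(x|_{\Lambda_n};\omega)\le\log|E_X(n)|.
\end{equation}

Choose $0<\varepsilon<2^{-d-2}$ with $H_2(2^{d+1}\varepsilon)\le\frac12\log2$. Choose an integer $r$ such that $\xi(0)$ can be guessed from $x|_{B_r}$ with error probability less than $\varepsilon$, and take any $j$ with $n_j\geq2r$. Let $\tau$ be the point of $G_{j+1}+n_j\Z^d$ in $\Lambda_{n_j}$, and let $\beta$ be such that $\xi$ shows $u_j^\beta$ on $\tau+\Lambda_{n_j}$. All values of $\beta$ have equal frequency along every orbit, so $H(\beta)=b_j^d\log2$.

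Let $\tilde x$ be the restriction of $x$ to $\Lambda_{3n_j}-(r,\dots,r)$. It yields a guess for $\xi$ on $\Lambda_{2n_j}$ with at most $2^dn_j^d\varepsilon$ errors on average. Given $\tau$ as well, we guess each symbol of $\beta$ by choosing the nearer of $u_j$ and $\overline{u_j}$. A wrong symbol requires at least $\ell_j^d/2$ errors, so at most $2^{d+1}\varepsilon b_j^d$ symbols are wrong on average. Fano's inequality and concavity of $H_2$ give $H(\beta\mid\tilde x,\tau)\le\frac12b_j^d\log2$. Since $H(\tau)\le d\log n_j$, \eqref{information} and \eqref{choice} imply
\[
\log|E_X(3n_j)|\geq I(\tilde x;\beta)\geq\tfrac12b_j^d\log2-d\log n_j\geq a_{3n_j}.\qedhere
\]
\end{proof}

\end{document}
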